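\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Flux}{\operatorname{Flux}}

\begin{document}

\title[Hyperbolic orbits and long Floer cylinders]
{Hyperbolic orbits of symplectomorphisms and long Floer cylinders}
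\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Bator\'eo's theorem that, on certain closed
monotone symplectic manifolds, a symplectomorphism isotopic to the identity
with a contractible hyperbolic periodic orbit and suitably rational flux has
infinitely many periodic orbits. The proof uses no Floer homology, no mean
index and no perturbation of the map. It also shows that the lower bound on
the minimal Chern number in the original statement is unnecessary.

A single parity count yields arbitrarily long Floer cylinders of fixed energy
from the hyperbolic orbit to itself. In the middle of these cylinders we find,
for every period, an orbit whose action stays a definite distance from that of
the hyperbolic orbit. The pigeonhole principle finishes the proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the Main Result}

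\subsection{Introduction}
This paper gives a simpler proof of the main theorem of \cite{Ba15}. That
theorem produces infinitely many periodic orbits of a symplectomorphism from
one hyperbolic orbit, under assumptions on the flux, on the quantum homology
and on the minimal Chern number. Our proof does not need the last assumption.

The result belongs to the circle of ideas around the Hofer--Zehnder conjecture
\cite[p.~263]{HZ}, according to which a superfluous fixed point should force
infinitely many periodic points. The model case is Franks' theorem on $S^2$
\cite{Fr92}; see \cite{Sh22} for higher dimensions. Ginzburg and G\"urel
\cite{GG14} showed that a hyperbolic point has this effect for Hamiltonian
diffeomorphisms of $\CP^n$ and of some other manifolds, and they suggested that
their restriction on the minimal Chern number should be removable. Bator\'eo
extended their theorem to symplectomorphisms in \cite{Ba15}, and to
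non-contractible orbits in \cite{Ba15b}. For recent results on symplectic
isotopies of Calabi--Yau manifolds, see \cite{ABF}.

The proof in \cite{Ba15} has three parts. The first is the filtered
Floer--Novikov homology of a non-degenerate perturbation of an iterate, with
its module structure over quantum homology. The second is the ball-crossing
energy theorem of \cite{GG14}, which rests on target-local Gromov compactness
\cite{Fi11}. The third is an analysis of mean indices and augmented actions,
which shows that the hyperbolic orbit defines a non-zero homology class. Here
the first part is replaced by one parity count, the second by a linear ODE
estimate, and the third disappears, since no homology class is needed. From
holomorphic curve theory we quote only the textbook facts listed in
Sections~\ref{sec:floer} and~\ref{sec:quantum}. Everything else is proved
below, including the one gluing statement that we use.

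Several ideas come from earlier work. The plan of playing a uniform energy
bound against recurrence of the actions is that of \cite{GG14,Ba15}. Deducing
such a bound from pointwise control of $\p_su$ is an idea of \c Cineli,
Ginzburg and G\"urel \cite[Section~6]{CGG}. Cylinders with two marked points
are the usual tool for establishing the module structure \cite{LO96,PSS}.
Extracting orbits directly from long cylinders is in the tradition of
\cite{HV92,Sc98}, and gluing by a coupled system with cut-off functions is
modeled on \cite[Section~7.2]{DK}. What we add is the way the quantum relation
is used. We turn it into a cycle in a configuration space
(Lemma~\ref{lem:cycle}), which leaves only one kind of bubbling to consider and
lets us work with cylinders having the hyperbolic orbit at both ends.

\subsection{Infinitely Many Periodic Orbits (Main Theorem)}
The notation in the following statement is recalled in
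Section~\ref{sec:prelim}. In particular, $h_0$ is the least positive
symplectic area of a sphere.

\begin{Theorem}[Main Theorem]\label{thm:main}
Let $(M^{2n},\omega)$ be closed, connected and strictly monotone. Suppose that
\begin{equation}\label{eq:relation}
\beta*\alpha=\q[M]
\end{equation}
for some classes $\alpha,\beta\in H_*(M;\Z_2)$ of degree less than $2n$. Let
$\phi_t$ be a symplectic isotopy from the identity to $\phi$ such that
\begin{itemize}
\item $\phi_t$ has a contractible hyperbolic periodic orbit $\gamma$, and
\item $\langle\Flux(\phi_t),\pi_1(M)\rangle=h_1\Z$ with $h_1/h_0\in\Q$.
\end{itemize}
Then $\phi$ has infinitely many periodic orbits.
\end{Theorem}

This is \cite[Theorem~1.1]{Ba15} without the hypothesis
$c_1^{\min}\geq n/2+1$.

The proof runs as follows. We may take $\gamma$ to be a point $p$. By
\eqref{eq:relation}, for every period $k$ there are Floer cylinders of energy
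$h_0$ from $p$ to $p$ which leave a small ball around $p$ and return to it for
good only after an arbitrarily long time. By hyperbolicity, leaving and
returning each cost energy at least $c>0$, with $c$ independent of $k$. In
between, the cylinders approach a $k$-periodic orbit, whose action must lie in
$[c,h_0-c]$ modulo $h_0$. If there were finitely many periodic orbits, all
actions would be close to $0$ modulo $h_0$ for some $k$.

\begin{Example}
Relation \eqref{eq:relation} holds in every complex Grassmannian, with $\alpha$
and $\beta$ dual to the top Chern classes of the two tautological bundles
\cite{ST97}. It persists under products with a closed connected symplectically
aspherical manifold $W$. So the theorem applies to $\CP^m\times W$ and to
$\operatorname{Gr}(m,l)\times W$, $0<m<l$, with no restriction on the
dimensions.\qed
\end{Example}

\section{Preliminaries}\label{sec:prelim}

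\subsection{Symplectic manifolds}
Strict monotonicity means that $[\omega]=\lambda c_1\neq0$ on $\pi_2(M)$, with
$\lambda>0$. We write $N=c_1^{\min}$ and $h_0=\lambda N$ for the positive
generators of $\langle c_1,\pi_2(M)\rangle$ and
$\langle[\omega],\pi_2(M)\rangle$. Almost complex structures $J$ are compatible
with $\omega$ and independent of time, and lengths are measured with
$\omega(\cdot,J\cdot)$. A non-constant $J$-holomorphic sphere has area at least
$h_0$. Homology has coefficients in $\Z_2$.

\subsection{Symplectomorphisms}\label{sec:sympl}
Let $X_t$ generate the isotopy $\phi_t$. Its flux is the class of the closed
form $\int_0^1\omega(X_t,\cdot)\,dt$. Extend the isotopy by
$\phi_{t+1}=\phi_t\circ\phi$ and set $S^1_k=\R/k\Z$. A \emph{$k$-periodic
orbit} is a solution $x\colon S^1_k\to M$ of $\dot x=X_t(x)$. It is
\emph{hyperbolic} if $d\phi^k$ has no eigenvalue of modulus one at $x(0)$.

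\subsubsection{Normalization}
It suffices to prove the theorem for an iterate of $\phi$, and iteration
multiplies the flux. We may therefore assume that $\gamma$ is one-periodic and
that
\begin{equation}\label{eq:flux}
\langle\Flux(\phi_t),\pi_1(M)\rangle\subset h_0\Z .
\end{equation}
Put $p=\gamma(0)$. Evaluation at $p$ is a fibration
$\operatorname{Ham}(M)\to M$. Lifting a null-homotopy of $\gamma$ gives a
contractible loop $g_t$ of Hamiltonian diffeomorphisms with
$g_0=\mathrm{id}$ and $g_t(p)=\gamma(t)$. Replacing $\phi_t$ by
$g_t^{-1}\phi_t$ and reparametrizing time changes neither $\phi$ nor the flux.
Thus we assume from now on that $X_t$ is smooth and one-periodic, and that
\begin{equation}\label{eq:normal}
X_t(p)=0\ \text{ for all }t,\qquad X_t\equiv0\ \text{ for }|t|\le 1/4 .
\end{equation}

\subsubsection{The action}
For $u\colon[0,1]\times S^1_k\to M$, consider the integral
\begin{equation}\label{eq:integral}
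\iint\omega\bigl(\p_su,\p_tu-X_t(u)\bigr)\,ds\,dt .
\end{equation}
If both ends of $u$ are the constant loop $p$, then $u$ defines a sphere, and
the loops $u(\cdot,t)$ are all homotopic. The integral then equals
\begin{equation}\label{eq:closed}
\int u^*\omega+k\,\langle\Flux(\phi_t),u(\cdot,0)\rangle ,
\end{equation}
which lies in $h_0\Z$ by \eqref{eq:flux}. Hence a contractible loop
$x\colon S^1_k\to M$ has a well-defined \emph{action}
$$
\A_k(x)\in\R/h_0\Z ,
$$
namely the integral \eqref{eq:integral} over any homotopy from $p$ to $x$. The
action is continuous in the $W^{1,2}$ topology. The $j$-fold iterate of $x$
satisfies $\A_{jk}(x^j)=j\A_k(x)$.

\subsection{The Floer equation}\label{sec:floer}
On the cylinder $Z_k=\R\times S^1_k$, with coordinate $z=s+it$, consider
\begin{equation}\label{eq:floer}
\F(u):=\p_su+J(u)\bigl(\p_tu-X_t(u)\bigr)=0 .
\end{equation}
For a solution, $|\p_su|=|\p_tu-X_t(u)|$, and the integrand in
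\eqref{eq:integral} is $|\p_su|^2$. The integral of $|\p_su|^2$ is the
\emph{energy}. By \eqref{eq:normal}, solutions are $J$-holomorphic on the disk
$$
D=\{|z|<1/4\}\subset Z_k .
$$

Let $\CC_k$ be the Banach manifold of maps $u\colon Z_k\to M$ of class
$W^{1,4}$, asymptotic to $p$ at both ends, such that the loop $u(\cdot,0)$ is
contractible and the sphere defined by $u$ has area $h_0$. Let
$\M_k\subset\CC_k$ be the set of solutions of \eqref{eq:floer}. Its elements
are smooth by elliptic regularity, and they have energy $h_0$ by
\eqref{eq:closed}.

We use four standard facts. The first and third are usually stated for
Hamiltonian vector fields, but they concern only the local form of the
equation and its linearization.

\begin{enumerate}
\item[(F1)] \emph{Bubbling} (\cite[Lecture~3]{Sa99}, \cite[Chapter~4]{MS12}).
Let $u_\nu$ be solutions with bounded energy on an open subset $\Omega$ of $\C$
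or $Z_k$. If $|du_\nu|$ is locally uniformly bounded, a subsequence converges
in $C^\infty_{\rm loc}$. Otherwise, along a subsequence, there are
$z_\nu\to z_*\in\Omega$ and $\delta_\nu\to0$ such that
$u_\nu(z_\nu+\delta_\nu w)$ converges in $C^\infty_{\rm loc}(\C)$ to a
non-constant $J$-holomorphic sphere. Every neighborhood of $z_*$ then carries
energy at least $h_0-o(1)$.

\item[(F2)] \emph{Annuli} (\cite[Lemma~4.7.3]{MS12}). For every $\eta>0$ there
are $\eta'>0$ and $K>1$ with the following property. If a $J$-holomorphic map
on $\{a<|z|<b\}$ has area less than $\eta'$, then the image of
$\{Ka<|z|<b/K\}$ has diameter less than $\eta$.

\item[(F3)] \emph{Index} (\cite[Theorem~2.2 and Lemma~2.4]{Sa99}). Since $1$ is
not an eigenvalue of $d\phi^k(p)$, the linearization of $\F$, as a map
$W^{1,4}\to L^4$, is invertible at the constant solution $p$. At $u\in\CC_k$ it
is Fredholm of index $2c_1(u)=2N$.

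\item[(F4)] \emph{Parity} (cf.\ \cite{Sm65}). Consider a smooth family of
Fredholm sections of index zero, parametrized by $[r_0,r_1]$, whose total zero
set is compact. If all zeros at $r_0$ and $r_1$ are regular, their numbers
agree modulo $2$. (Add finitely many sections spanning the cokernels along the
zero set, and apply Sard's theorem.)
\end{enumerate}

\subsection{Quantum homology}\label{sec:quantum}
The quantum product on $H_*(M)\otimes\Z_2[\q,\q^{-1}]$, where $\deg\q=-2N$, has
the form $\beta*\alpha=\beta\cap\alpha+\sum_{j>0}(\beta*\alpha)_j\,\q^j$. So
\eqref{eq:relation} gives
\begin{equation}\label{eq:three}
\deg\alpha+\deg\beta=4n-2N,\qquad \alpha\cap\beta=0,\qquad
(\beta*\alpha)_1=[M].
\end{equation}

We recall the meaning of the last equality; see
\cite[Chapters~3, 6, 7 and~11]{MS12}. Holomorphic spheres of area $h_0$ are
simple and cannot break. They are all regular for generic $J$. This remains
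true if $J$ is prescribed on a closed Darboux ball, since no such sphere lies in
the ball. The parametrized spheres $v\colon\CP^1\to M$ of area $h_0$ then form a
manifold of dimension $2n+2N$. The map
$$
v\mapsto\bigl(v(0),v(1),v(\infty)\bigr)\in M^3
$$
is a pseudocycle, proper over the triples of distinct points. The equality
$(\beta*\alpha)_1=[M]$ says that its intersection number with
$\alpha\times\beta\times[\mathrm{pt}]$ is odd.

\begin{Lemma}\label{lem:cycle}
There are a Darboux ball $B\subset\C^n$ centered at $p=0$, a structure $J$
equal to $i$ on $B$, a closed manifold $P$ of dimension $4n-2N$, and a smooth
map $f=(f_0,f_1)\colon P\to M\times M$ such that:
\begin{enumerate}
\item[(i)] for every $y\in P$, the points $f_0(y)$, $f_1(y)$, $p$ are distinct;
\item[(ii)] the set $\CS$ of pairs $(v,y)$, where $v$ is a $J$-holomorphic
sphere of area $h_0$ and
\begin{equation}\label{eq:constraints}
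v(0)=f_0(y),\qquad v(1)=f_1(y),\qquad v(\infty)=p,
\end{equation}
is cut out transversally and has an odd number of elements.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a generic $J$ equal to $i$ near $p$. By Sard's theorem,
$v\mapsto v(\infty)$ has regular values arbitrarily close to $p$. Pull $J$ back
by a Hamiltonian diffeomorphism which is a small translation near $p$. In this
way we make $p$ a regular value and keep $J=i$ on a smaller ball $B$.

Let $M'=M\setminus\{p\}$, and let $Y$ be the complement of the diagonal in
$M'\times M'$. The map $H_j(M')\to H_j(M)$ is bijective for $j<2n$. So we may
regard $\alpha$ and $\beta$ as classes in $M'$, and $\alpha\cap\beta=0$ holds
there as well. With $d=4n-2N$, the sequence of the pair and the Thom isomorphism
give an exact sequence
$$
H_d(Y)\longrightarrow H_d(M'\times M')\longrightarrow H_{d-2n}(M'),
$$
in which the second map is intersection with the diagonal. It sends
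$\alpha\times\beta$ to $\alpha\cap\beta=0$, so $\alpha\times\beta$ comes from
$H_d(Y)$. Every mod $2$ homology class is represented by a map from a closed
manifold \cite{Th54}. Hence $\alpha\times\beta$ is represented by some
$f\colon P\to Y$, which gives (i).

Perturb $f$ to be transverse to the map $v\mapsto(v(0),v(1))$ on the manifold
of spheres with $v(\infty)=p$. Then $\CS$ is finite by (i) and properness, and
its parity is the intersection number above.
\end{proof}

We fix $B$, $J$ and $f$ for the rest of the paper. They do not depend on $k$.

\section{Proof of the Main Result}

\subsection{The energy needed to leave a ball}
Hyperbolicity enters through the following estimate.

\begin{Lemma}\label{lem:ode}
There are a constant $C$ and a ball $U=\{|x|<\epsilon\}$, with
$\overline U\subset B$ and disjoint from $f_0(P)\cup f_1(P)$, such that for
every $k$ and every smooth loop $x\colon S^1_k\to\overline U$,
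$$
\|x\|_{L^m}\le C\,\|\dot x-X_t(x)\|_{L^m},\qquad m=2,\infty .
$$
\end{Lemma}

\begin{proof}
Let $A_t=dX_t(0)$ and $\Phi(t)=d\phi_t(0)$. Let $\Pi^s$ and $\Pi^u$ be the
projections onto the stable and unstable subspaces of $\Phi(1)$. Regard $x$ as a
periodic function on $\R$ and put $g=\dot x-A_tx$. Then
$$
x(t)=\int_{-\infty}^t\Phi(t)\Pi^s\Phi(\tau)^{-1}g(\tau)\,d\tau
-\int_t^\infty\Phi(t)\Pi^u\Phi(\tau)^{-1}g(\tau)\,d\tau .
$$
Indeed, the kernels decay exponentially in $|t-\tau|$, and the two sides differ
by a bounded solution of $\dot x=A_tx$, which must vanish. Therefore
$\|x\|_{L^m}\le C_0\|g\|_{L^m}$, with $C_0$ independent of $k$. Take $\epsilon$
so small that $|X_t(x)-A_tx|\le|x|/(2C_0)$ on $\overline U$, and let $C=2C_0$.
For small $\epsilon$ the ball misses $f_0(P)\cup f_1(P)$, by
Lemma~\ref{lem:cycle}(i).
\end{proof}

\begin{Lemma}\label{lem:crossing}
There is $c>0$, independent of $k$, with the following property. If $u$ solves
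\eqref{eq:floer} on $Z_k$, and the loop $u(s_0,\cdot)$ lies in $\overline U$
and meets $\p U$, then $u$ has energy at least $c$ on $\{|s-s_0|<1\}$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:ode} with $m=\infty$, we have
$|\p_su(s_0,t_0)|\ge\epsilon/C$ for some $t_0$. Suppose that no $c$ works. Lift
to $\C$, and translate by $s_0$ and by an integer in $t$. We obtain solutions
$u_\nu$ on $(-1,1)\times(-1,2)$ whose energy tends to $0$, with
$|\p_su_\nu(0,t_\nu)|\ge\epsilon/C$ for some $t_\nu\in[0,1]$. By (F1), a
subsequence converges in $C^\infty_{\rm loc}$ to a solution with $\p_su=0$.
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $u\in\M_k$, let $a(u)$ and $b(u)$ be the least and the greatest $s$ for
which the loop $u(s,\cdot)$ is not contained in $U$. They exist because $u$
tends to $p$ at both ends and has non-zero area. The following proposition is
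proved in Section~\ref{sec:long}.

\begin{Proposition}\label{prop:long}
For every $k$ and every $R$ there is $u\in\M_k$ with $b(u)-a(u)>R$.
\end{Proposition}

Fix $k$, and take such a $u$ with $R>2$. The loops at $s=a(u)$ and $s=b(u)$ lie
in $\overline U$ and meet $\p U$. For $s\in[a(u)+1,\,b(u)-1]$,
Lemma~\ref{lem:crossing} shows that $u$ has energy at least $c$ on each side of
$s$. The total energy is $h_0$, and the energy to the left of $s$ represents
the action of $u(s,\cdot)$. Hence
$$
\A_k\bigl(u(s,\cdot)\bigr)\in[c,\,h_0-c]\pmod{h_0}.
$$
For some $s$ in this interval, the loop $x_R=u(s,\cdot)$ also satisfies
$$
\|\dot x_R-X_t(x_R)\|_{L^2}^2=\|\p_su(s,\cdot)\|^2_{L^2}\le h_0/(R-2).
$$
Let $R\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of the $x_R$
converges uniformly, and then in $W^{1,2}$, to a solution of $\dot x=X_t(x)$.
Thus, \emph{for every $k$ there is a contractible $k$-periodic orbit $x$ with}
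\begin{equation}\label{eq:gap}
\A_k(x)\in[c,\,h_0-c]\pmod{h_0}.
\end{equation}

Suppose that only finitely many points occur as $x(0)$ for a contractible
periodic orbit $x$. Taking a common multiple $l$ of the periods, we may write
these points as $x_1(0),\dots,x_m(0)$, where the $x_i$ are contractible
$l$-periodic orbits. By the pigeonhole principle in the torus $(\R/h_0\Z)^m$,
there is $j\ge1$ such that every $j\A_l(x_i)$ is at distance less than $c$ from
$0$. Every contractible $jl$-periodic orbit is one of the iterates $x_i^j$, and
$\A_{jl}(x_i^j)=j\A_l(x_i)$. This contradicts \eqref{eq:gap} for $k=jl$.\qed

\subsection{Proof of Proposition~\ref{prop:long}}\label{sec:long}
Fix $k$, and suppose that $b(u)-a(u)\le R$ for all $u\in\M_k$. For $r>0$, set
$$
\N_r=\{(u,y)\in\M_k\times P:\ u(0)=f_0(y),\ u(r)=f_1(y)\},
$$
where $0$ and $r$ denote the points $(0,0)$ and $(r,0)$ of $Z_k$. The
substitution $s\mapsto rs$ moves these points to $0$ and $1$. It exhibits the
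$\N_r$ as the zero sets of a smooth family of Fredholm sections over a fixed
Banach manifold. By (F3), their index is $2N+\dim P-4n=0$.

Since $f_0$ and $f_1$ avoid $U$, our assumption implies that
\begin{equation}\label{eq:short}
\N_r=\emptyset\ \text{ for }r>R,\qquad
u(\{|s|>R\})\subset U\ \text{ for all }(u,y)\in\N_r .
\end{equation}
We show that for small $r$ the set $\N_r$ is in bijection with $\CS$, which
will contradict (F4).

Say that a sequence $(u_\nu,y_\nu)\in\N_{r_\nu}$ with $r_\nu\to0$
\emph{concentrates at} $(v,y)\in\CS$ if
\begin{enumerate}
\item[(a)] $y_\nu\to y$, and $u_\nu(r_\nu w)\to v(w)$ in
$C^\infty_{\rm loc}(\C)$;
\item[(b)] $u_\nu\to p$ in $W^{1,4}$ outside every neighborhood of $0$;
\item[(c)] for every neighborhood $V$ of $p$ there is $L$ such that, for large
$\nu$, the map $u_\nu$ sends the complement of $\{|z|<Lr_\nu\}$ into $V$.
\end{enumerate}

\begin{Lemma}[Compactness]\label{lem:compact}
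Let $(u_\nu,y_\nu)\in\N_{r_\nu}$ with $r_\nu\to r$. If $r>0$, a subsequence
converges in $\CC_k\times P$ to an element of $\N_r$. If $r=0$, a subsequence
concentrates at an element of $\CS$.
\end{Lemma}

\begin{proof}
We first control the ends. For $u=u_\nu$ and $s>R$, let $E(s)$ be the energy of
$u$ to the right of $s$, and let $x=u(s,\cdot)$. On $B$, the field $X_t$ has a
Hamiltonian vanishing to second order at $p$. By \eqref{eq:short} and Stokes'
theorem, $E(s)$ is, up to sign, the Hamiltonian action of $x$ in $B$. Using
Lemma~\ref{lem:ode} with $m=2$, we get
$$
E(s)\le C_1\|x\|_{W^{1,2}}^2\le C_2\|\dot x-X_t(x)\|_{L^2}^2=-C_2E'(s).
$$
So $E(s)$ and the $W^{1,2}$ norm of $u$ to the right of $s$ decay
exponentially, uniformly in $\nu$. The left end is treated in the same way.
Since $\overline U$ contains no non-constant holomorphic sphere, (F1) bounds
$|du_\nu|$ uniformly on $\{|s|\ge R+1\}$. Hence the $W^{1,4}$ norms on
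$\{|s|\ge T\}$ tend to $0$ as $T\to\infty$, uniformly in $\nu$.

Pass to a subsequence with $y_\nu\to y$. If no sphere bubbles off, then by (F1)
and the estimate on the ends a subsequence of $u_\nu$ converges in $\CC_k$. In
this case $r>0$, because $f_0(y)\ne f_1(y)$, and the limit lies in $\N_r$.

Suppose that a sphere $v=\lim u_\nu(z_\nu+\delta_\nu\,\cdot)$ bubbles off at
$z_*$. It has area $h_0$ and absorbs all the energy. So, away from $z_*$, a
subsequence converges to a solution with $\p_su=0$. This limit is a periodic
orbit in $\overline U$, hence equals $p$ by Lemma~\ref{lem:ode}. As $u_\nu(0)$
and $u_\nu(r_\nu)$ lie outside $U$, we must have $z_*=0$ and $r=0$. This gives
(b).

The annuli $\{L\delta_\nu<|z-z_\nu|<1/5\}\subset D$ carry arbitrarily little
area when $L$ and then $\nu$ are large. By (F2) and (b), property (c) holds
with the disks $\{|z-z_\nu|<L\delta_\nu\}$ in place of $\{|z|<Lr_\nu\}$. In
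particular $v(\infty)=p$. Taking $V=U$, we see that $-z_\nu/\delta_\nu$ and
$(r_\nu-z_\nu)/\delta_\nu$ are bounded. Along a subsequence they converge to
points $w_0,w_1\in\C$ with $v(w_0)=f_0(y)$ and $v(w_1)=f_1(y)$, so
$w_0\ne w_1$. After an affine reparametrization of $v$ we may therefore take
$z_\nu=0$ and $\delta_\nu=r_\nu$. Then $(v,y)\in\CS$, and (a) and (c) hold.
\end{proof}

The converse is an instance of standard gluing. It has a short proof, because
the sphere is glued to a constant cylinder at a point where the equation is the
usual Cauchy--Riemann equation.

\begin{Lemma}[Gluing]\label{lem:glue}
For each $(v_0,y_0)\in\CS$ there are regular points $(u_r,y_r)\in\N_r$, defined
for all small $r$, such that $y_r\to y_0$ and $u_r(rw)\to v_0(w)$ as $r\to0$.
Every sequence concentrating at $(v_0,y_0)$ eventually belongs to this family.
\end{Lemma}

\begin{proof}
Choose $\rho>1$ with $v_0(\{|w|\ge\rho\})\subset U$. Let $\chi$ be a cut-off
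function on $Z_k$, supported in $D$ and equal to $1$ on $\{|z|\le1/8\}$. Let
$\psi$ be a cut-off function on $\CP^1$, equal to $0$ near $\{|w|\le\rho\}$ and
to $1$ on $\{|w|\ge2\rho\}$. Assume $2\rho r<1/8$. Put $\psi_r(z)=\psi(z/r)$ on
$D$, and $\psi_r=1$ elsewhere. Then $(1-\chi)(1-\psi_r)=0$. We call
$\{\rho r<|z|<1/4\}$ the \emph{neck}, and write $\db=\p_s+i\p_t$.

\emph{Existence.} The unknowns are a small $\xi\in W^{1,4}(Z_k,\C^n)$ and a
pair $(v,y)\in W^{1,4}(\CP^1,M)\times P$, close to $(v_0,y_0)$ and satisfying
\eqref{eq:constraints}. Using the coordinates on $B$, consider the system
\begin{equation}\label{eq:system}
\F(\xi)+\db\chi(z)\,v(z/r)=0,\qquad \db_Jv+\db\psi(w)\,\xi(rw)=0 .
\end{equation}
Since $W^{1,4}\subset C^{0,1/2}$ and $v(\infty)=0$, the left-hand sides, as
maps to $L^4$, converge in $C^1$ as $r\to0$ to those of
$$
\F(\xi)=0,\qquad \db_Jv+\db\psi(w)\,\xi(0)=0 .
$$
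The limit system has the solution $(0,v_0,y_0)$. Its linearization there is
triangular, and the diagonal entries are invertible by (F3) and
Lemma~\ref{lem:cycle}(ii). By the implicit function theorem, for small $r$ the
system \eqref{eq:system} has exactly one solution in a fixed neighborhood of
$(0,v_0,y_0)$. This solution is regular and tends to $(0,v_0,y_0)$. Define
\begin{equation}\label{eq:patch}
u(z)=\chi(z)\,v(z/r)+\psi_r(z)\,\xi(z),
\end{equation}
which means $v(z/r)$ for $|z|\le\rho r$ and $\xi(z)$ outside $D$. On these two
regions $u$ solves \eqref{eq:floer}. On the neck, $u$ takes values in $B$, and
\eqref{eq:system} gives
$$
\db u=(1-\psi_r)(\db\chi)\,v(z/r)+(1-\chi)(\db\psi_r)\,\xi=0 .
$$
Moreover $u\in\CC_k$, since $u$ agrees with $v(z/r)$ on $\{|z|\le\rho r\}$ and
lies in $B$ elsewhere. As $u(0)=v(0)$ and $u(r)=v(1)$, the pair
$(u_r,y_r):=(u,y)$ belongs to $\N_r$.

\emph{Uniqueness.} Let $(u,y)\in\N_r$ be a late term of a sequence
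concentrating at $(v_0,y_0)$. By (a) and (c), $u$ maps the complement of
$\{|z|\le\rho r\}$ into $U$. On the neck it therefore has a Laurent
decomposition $u=u^++u^-$. Here $u^+$ is holomorphic on $D$, and $u^-$ is
holomorphic on $\{|z|>\rho r\}\subset\C$ and vanishes at infinity. Set
\begin{equation}\label{eq:split}
\xi=u-\chi u^-,\qquad v(z/r)=u(z)-\psi_r(z)u^+(z).
\end{equation}
Near the inner boundary of the neck $\xi=u^+$, and this extends $\xi$ over
$Z_k$. Near the outer boundary $v(z/r)=u^-(z)$, and this extends $v$ over
$\CP^1$ with $v(\infty)=p$.

By (b) and Cauchy's formula, along the sequence $u^+\to0$ in
$C^\infty_{\rm loc}(D)$, and so $u^-\to0$ in
$C^\infty_{\rm loc}(D\setminus\{0\})$. Hence $\xi\to0$ in $W^{1,4}$. By (a),
$v\to v_0$ on compact subsets of $\C$, and then near $\infty$ by the maximum
principle. Differentiating \eqref{eq:split} gives \eqref{eq:system}, because
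$u^-=v(z/r)$ where $\db\chi\ne0$, and $u^+=\xi$ where $\db\psi_r\ne0$. So
$(\xi,v,y)$ is eventually the solution found above. Finally, \eqref{eq:patch}
recovers $u$ from \eqref{eq:split}, because $(1-\chi)(1-\psi_r)=0$. Thus
$(u,y)=(u_r,y_r)$.

\emph{Regularity.} An element of the kernel of the linearized problem at
$(u_r,y_r)$ is also holomorphic on the neck. Formulas \eqref{eq:split} turn it
into an element of the kernel of the linearization of \eqref{eq:system}, from
which \eqref{eq:patch} recovers it. It is therefore zero. Since the index is
zero, $(u_r,y_r)$ is regular.
\end{proof}

By Lemmas~\ref{lem:compact} and~\ref{lem:glue}, for small $r_0$ the set
$\N_{r_0}$ consists of exactly one regular point for each element of $\CS$. So
it has an odd number of points. The union of the $\N_r$ over $r\in[r_0,R+1]$ is
compact by Lemma~\ref{lem:compact}, and $\N_{R+1}$ is empty by
\eqref{eq:short}. This contradicts (F4) and proves the proposition.\qed

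\begin{Remark}
The hypothesis on the flux is used only to make the action well defined modulo
$h_0$. Proposition~\ref{prop:long} and Lemma~\ref{lem:crossing} hold for
arbitrary flux.\qed
\end{Remark}

\end{document}
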